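\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mb}{\mathbf}
\newcommand{\gj}{{}^\gamma\!j}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Pivots and microscopic conservation laws]{Pivots and microscopic conservation laws\\ for integrable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the microscopic conservation laws that Harrop-Griffiths, Killip, and Vi\c{s}an found for the Toda Lattice and the Ablowitz--Ladik system. In both models, the density attached to the perturbation determinant is built from the pivots of a triangular factorization.

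For the Toda Lattice, these pivots are minima of a quadratic form. This makes the convexity of the density immediate, and it extends the theorem to every finite-energy state whose Lax operator is positive definite.
\end{abstract}

\maketitle

\section{Introduction}

When an evolution equation has a Lax representation $\frac{d}{dt}L=[P,L]$, the operator $L$ moves by conjugation. Comparing it with the operator $L_0$ of a static solution, one therefore expects
\begin{equation}\label{macro}
\log\det\bigl[LL_0^{-1}\bigr] \qtq{and} \tr\bigl\{L^{-1}-L_0^{-1}\bigr\}
\end{equation}
to be constant in time. On a lattice, a \emph{microscopic} form of such a law expresses the conserved quantity as a sum $\sum\rho_n$ whose terms obey $\frac{d}{dt}\rho_n=j_{n+1}-j_n$. Many densities have the same sum. The useful ones are those with further properties, such as positivity, which survive the insertion of a weight.

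For the trace, the diagonal of the Green's function supplies a density. For the determinant, there is a classical recipe: take the logarithm of the ratio of consecutive values of a Weyl solution, a ratio which solves a discrete Riccati equation. See \cite{GH,GHMT,ZC} for the Toda and Ablowitz--Ladik hierarchies. A density for KdV that is non-negative and convex plays a central role in the well-posedness theory of \cite{KV}. Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HGKV} found lattice counterparts of this density and of its analogue for NLS. The conservation of the Ablowitz--Ladik determinant was subsequently used to study the continuum limit in \cite{KOVW}.

The purpose of this paper is to give simpler proofs of both main results of \cite{HGKV}, namely, Theorems~4.1 and~5.1 there. We know of no other proofs than the original ones, which rest on families of quadratic identities for the full Green's function. In those proofs, the sum of the density is identified by differentiating in the spectral parameter, exhibiting the error as a discrete derivative, and integrating back from infinity. Convexity in the Toda case is obtained by computing the Hessian, a fourfold sum of products of Green's functions, and analyzing it case by case.

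All of these steps can be dispensed with. The determinant of a finite matrix is the product of the pivots met in Gaussian elimination. There is one pivot for each site, and elimination may begin at either end. Up to explicit terms and a sign, the densities of \cite{HGKV} are the averages of the logarithms of the two resulting sequences of pivots. Their sums can thus be read off from a triangular factorization, at a fixed value of the spectral parameter. For the Toda Lattice, each pivot is also the minimum of the quadratic form of $L$ over a set of non-negative sequences. It is then an infimum of concave functions, and convexity of the density follows with no computation. The currents are found from the entries of the Green's function on and near the diagonal.

The tools themselves are old. The variational description of Schur complements, and the concavity it implies, belong to the theory of shorted operators \cite{AT}. The Toda pivots are reciprocals of Weyl $m$-functions, whose link to perturbation determinants underlies the sum rules of \cite{KS}. The associated factorization is the one behind the Miura map for the Toda Lattice \cite{GHSZ}; likewise, the Riccati equation \eqref{AL Riccati} appears as a Miura map in \cite[\S4.4]{Tsuchida}. The relations between Weyl solutions and the Green's function in Lemma~\ref{L:pivots} can be found, in other notation, in \cite[\S3]{GH}, and Flaschka's variables are interlaced much as in \cite[\S1.3]{KL}. From \cite{HGKV} we take the densities and currents, together with several short arguments: the deduction of positivity from convexity and, for Ablowitz--Ladik, the Neumann series, the vanishing of $\det G(n,n)$, and the computation of the current for the trace. These are all proved below; no result of \cite{HGKV} is assumed.

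Section~\ref{S:det} collects the facts about determinants that we need. The Toda Lattice is treated in Section~\ref{S:Toda} and the Ablowitz--Ladik system in Section~\ref{S:AL}; these two sections are independent of one another.

\section{Determinants}\label{S:det}

We write $T(n,m)$ for the matrix entries of an operator $T$ on $\ell^2(\Z)$, identify sequences with multiplication operators, and set $(Sf)_n=f_{n+1}$. The trace class is denoted by $\I_1$ and the Hilbert--Schmidt class by $\I_2$.

We use the following standard facts; see \cite[Chapters~1--3 and~5]{Simon}. Both classes are ideals, and $\|AB\|_{\I_1}\leq\|A\|_{\I_2}\|B\|_{\I_2}$. For $r\in\{1,2\}$, each diagonal $n\mapsto T(n,n+k)$ has $\ell^r$ norm at most $\|T\|_{\I_r}$. For $T\in\I_1$, the determinant $\det(1+T)$ is multiplicative, invariant under similarity, and continuous in $\I_1$. If also $\|T\|_\op<1$, then it is the exponential of
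\begin{equation}\label{series}
\sum_{k\geq1}\tfrac{(-1)^{k-1}}{k}\tr\{T^k\}.
\end{equation}

\begin{lem}\label{L:tri}
If $T\in\I_1$ is upper or lower triangular, then
\[
\det(1+T)=\prod_n\bigl[1+T(n,n)\bigr].
\]
\end{lem}

\begin{proof}
This holds for the truncations of $T$ to $[-N,N]$, which converge to $T$ in $\I_1$.
\end{proof}

\section{Toda}\label{S:Toda}

In Flaschka's variables $a_n>0$ and $b_n\in\R$, the Toda Lattice is
\begin{equation}\label{TL}\tag{TL}
\tfrac d{dt}a_n=a_n(b_{n+1}-b_n),\qquad \tfrac d{dt}b_n=2(a_n^2-a_{n-1}^2).
\end{equation}
It conserves the energy
\[
H:=\sum_n\bigl[2b_n^2+4a_n^2-1-2\log(2a_n)\bigr],
\]
which is finite precisely when $\log(2a_n)$ and $b_n$ belong to $\ell^2$. We regard \eqref{TL} as an ODE on this Hilbert space and write $B^\kappa_\delta:=\{H<\delta^2\kappa\}$. When both sequences belong to $\ell^1$, we also define
\[
M:=-2\sum_n\log(2a_n)\qtq{and}P:=-2\sum_nb_n.
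\]

Fix $\kappa>0$ and abbreviate $c:=\cosh\kappa$ and $s:=\sinh\kappa$. Fix also a sign $\pm$, which we suppress in the notation. The Lax pair \cite{Flaschka} consists of the operators
\[
(Lf)_n:=(c\mp b_n)f_n-a_nf_{n+1}-a_{n-1}f_{n-1},\qquad(\mathcal Pf)_n:=a_nf_{n+1}-a_{n-1}f_{n-1}
\]
on real $\ell^2(\Z)$, and \eqref{TL} reads $\pm\frac d{dt}L=[\mathcal P,L]$. The static solution $a_n\equiv\frac12$, $b_n\equiv0$ gives
\[
L_0=c-\tfrac12(S+S^{-1}),\qtq{with}L_0^{-1}(n,m)=\tfrac1se^{-\kappa|n-m|}.
\]

It is convenient to interlace the variables. Let
\[
u_{2n}=v_{2n}:=\pm b_n,\qquad u_{2n+1}:=\log(2a_n),\qquad v_{2n+1}:=\tfrac12(4a_n^2-1),
\]
and put $y:=L_0^{-1}u$ and $w:=L_0^{-1}v$. Thus
\begin{equation}\label{y}
\begin{aligned}
s\,y_{2n}&=\sum_m\Bigl[\log(2a_m)e^{-2\kappa|n-\frac12-m|}\pm b_me^{-2\kappa|n-m|}\Bigr],\\
s\,y_{2n+1}&=\sum_m\Bigl[\log(2a_m)e^{-2\kappa|n-m|}\pm b_me^{-2\kappa|n+\frac12-m|}\Bigr],
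\end{aligned}
\end{equation}
and $w$ is given by the same sums with $\frac12(4a_m^2-1)$ in place of $\log(2a_m)$. The equations \eqref{TL} become $\pm\frac d{dt}u_k=v_{k+1}-v_{k-1}$. As $L_0$ commutes with translations,
\begin{equation}\label{y dot}
\pm\tfrac d{dt}y_k=w_{k+1}-w_{k-1}.
\end{equation}

We work on the open set
\[
\Omega:=\{u\in\ell^2:\inf\sigma(L)>0\}.
\]
There we write $G:=L^{-1}$ and
\[
g_n:=G(n,n),\qquad h_n:=a_nG(n,n+1).
\]
Both sequences are positive, by Lemma~\ref{L:pivots} below. The densities and currents of \cite{HGKV} are
\begin{align*}
\rho_n&:=\kappa-\tfrac12\log\bigl[1+\tfrac1{h_n}\bigr]-s\,y_{2n+1},& j_n&:=s-\tfrac1{g_n}-s\,w_{2n},\\
\gamma_n&:=g_n-\tfrac1s(1+y_{2n}),& \gj_n&:=2h_{n-1}-\tfrac1s(e^{-\kappa}+w_{2n-1}).
\end{align*}

Here we have corrected one misprint. In the arXiv version of \cite{HGKV}, the formula for $j_n$ has $a_{m-1}$ where ours has $a_m$. The two expressions differ by a sequence that is not constant in general (take just one $a_m\neq\frac12$), so only one of them can satisfy \eqref{Toda currents}.

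\begin{thrm}\label{T:Toda}
For every $\kappa>0$, the set $\Omega$ is convex; if $\kappa\geq1$, it contains $B^\kappa_{1/2}$. Throughout $\Omega$, the sequences $\rho_n$, $\gamma_n$, $j_n$, and $\gj_n$ belong to $\ell^1$, and under \eqref{TL},
\begin{equation}\label{Toda currents}
\pm\tfrac d{dt}\rho_n=j_{n+1}-j_n\qtq{and}\pm\tfrac d{dt}\gamma_n=\gj_{n+1}-\gj_n.
\end{equation}

For each $n$, both $\rho_n$ and $\gamma_n$ are non-negative convex functions of $(\log2a_m,b_m)$.

If in addition $u\in\ell^1$, then
\begin{align}
\sum_n\rho_n&=-\log\det\bigl[LL_0^{-1}\bigr]\pm\tfrac1{2s}P+\tfrac{e^{-\kappa}}{2s}M,\label{Toda det}\\
\sum_n\gamma_n&=\tr\bigl\{L^{-1}-L_0^{-1}\bigr\}\pm\tfrac c{2s^3}P+\tfrac1{2s^3}M.\label{Toda tr}
\end{align}
\end{thrm}

In particular, \cite[Theorem~4.1]{HGKV} holds with $\delta=\frac12$. The determinant in \eqref{Toda det} turns out to be positive, and we take its real logarithm. On $B^\kappa_{1/2}$ with $\kappa\geq1$, this agrees with the series \eqref{series}, which is convergent and real.

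The symmetry $(a(t),b(t))\mapsto(a(-t),-b(-t))$ of \eqref{TL} interchanges the two signs, so we treat only the upper one. The proof comes after three lemmas. The first concerns the quadratic form
\[
Q(f):=\langle f,Lf\rangle=\sum_n\bigl[(c-b_n)f_n^2-2a_nf_nf_{n+1}\bigr]
\]
and the \emph{pivots}
\begin{align*}
p_n&:=\inf\{Q(f):f_n=1\text{ and }f_m=0\text{ for all }m<n\},\\
q_n&:=\inf\{Q(f):f_n=1\text{ and }f_m=0\text{ for all }m>n\}.
\end{align*}

\begin{lem}\label{L:pivots}
The set $\Omega$ is convex, and on it $p_n$, $q_n$, and $1/g_n$ are positive concave functions of $u$. Moreover, $h_n>0$ and
\begin{gather}
p_n=c-b_n-\tfrac{a_n^2}{p_{n+1}},\label{Riccati}\\
1+h_n=q_ng_n=p_{n+1}g_{n+1},\qquad1+\tfrac1{h_n}=\tfrac{q_np_{n+1}}{a_n^2},\qquad h_n(1+h_n)=a_n^2g_ng_{n+1}.\label{bond}
\end{gather}
\end{lem}

\begin{proof}
Let $u\in\Omega$, let $F\subset\Z$ be finite, and let $G_F$ be the corresponding principal submatrix of $G$, which is positive definite. Then
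\begin{equation}\label{Dirichlet}
\inf\{Q(f):f|_F=\xi\}=\xi\cdot G_F^{-1}\xi.
\end{equation}
Indeed, extend $\eta:=G_F^{-1}\xi$ by zero and put $f:=G\eta$. Then $f|_F=\xi$, and $Q(f+\phi)=\xi\cdot\eta+Q(\phi)$ for every $\phi$ that vanishes on $F$. In particular, $1/g_n=\inf\{Q(f):f_n=1\}$.

Thus each of $\inf\sigma(L)$, $p_n$, $q_n$, and $1/g_n$ is the infimum of $Q$ over a set that is independent of $u$ and closed under $f\mapsto|f|$. As $Q(|f|)\leq Q(f)$, we may restrict to $f\geq0$. For such $f$,
\[
Q(f)=\sum_n\bigl[(c-u_{2n})f_n^2-e^{u_{2n+1}}f_nf_{n+1}\bigr]
\]
is a concave function of $u$. Hence so are all four infima, and $\Omega$ is convex. The last three are no smaller than the first, and so are positive on $\Omega$.

The only term in $Q$ that couples $(-\infty,n]$ to $(n,\infty)$ is $-2a_nf_nf_{n+1}$. Once $f_n$ and $f_{n+1}$ are prescribed, we may therefore minimize over the two half-lines separately. This gives $p_n=\inf_x[c-b_n-2a_nx+p_{n+1}x^2]$, which is \eqref{Riccati}. Applied to \eqref{Dirichlet} with $F=\{n,n+1\}$, it gives
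\[
G_F^{-1}=\begin{bmatrix}q_n&-a_n\\-a_n&p_{n+1}\end{bmatrix}.
\]
So $\Delta:=q_np_{n+1}-a_n^2$ is positive, and $g_n=p_{n+1}/\Delta$, $g_{n+1}=q_n/\Delta$, and $h_n=a_n^2/\Delta$. These formulas yield \eqref{bond}.
\end{proof}

Our second lemma says that the terms involving $y$ and $w$ remove exactly the linear parts of the densities and currents. For sequences depending on $u$, we write $f\approx\tilde f$ if $f-\tilde f\in\ell^1$ for every $u\in\Omega$ and $\|f-\tilde f\|_{\ell^1}=O(\|u\|_{\ell^2}^2)$ as $u\to0$.

\begin{lem}\label{L:linear}
Each of $\rho_n$, $\gamma_n$, $j_n$, and $\gj_n$ is $\approx0$.
\end{lem}

\begin{proof}
The relation $\approx$ is preserved by $L_0^{-1}$, which is convolution with an $\ell^1$ sequence. It also obeys the rules of first-order calculus. Specifically, suppose $f_n\approx f_*+\lambda_n$, where $f_*$ is a constant and $u\mapsto\lambda$ is linear and bounded on $\ell^2$. Two such expansions may be multiplied, discarding the product of the linear terms. If $f_n$ and $f_*$ are positive and $\Phi$ is smooth on $(0,\infty)$, then $\Phi(f_n)\approx\Phi(f_*)+\Phi'(f_*)\lambda_n$ by Taylor's theorem; note that $f_n$ stays in a compact subset of $(0,\infty)$ because it tends to $f_*$. We also have $2a_n\approx1+u_{2n+1}$ and $v\approx u$, whence $w\approx y$.

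The operator $W:=L_0-L$ is Hilbert--Schmidt, with norm $O(\|u\|_{\ell^2})$ as $u\to0$. In the resolvent identity
\[
G=L_0^{-1}+L_0^{-1}WL_0^{-1}+L_0^{-1}WGWL_0^{-1},
\]
the last term is therefore trace class, with norm $O(\|u\|_{\ell^2}^2)$. Taking diagonal entries,
\[
g_n\approx\tfrac1s+\tfrac1{s^2}\sum_m\Bigl[b_me^{-\kappa|2n-2m|}+(2a_m-1)e^{-\kappa|2n-2m-1|}\Bigr]\approx\tfrac1s(1+y_{2n}).
\]
This says that $\gamma_n\approx0$. Taking reciprocals gives $j_n\approx0$.

Next, by \eqref{bond} and the equation $L_0y=u$,
\[
s^2(1+2h_n)^2=s^2+4a_n^2s^2g_ng_{n+1}\approx c^2+2u_{2n+1}+y_{2n}+y_{2n+2}=c^2+2c\,y_{2n+1}.
\]
Taking square roots, we find that
\begin{equation}\label{h linear}
2s\,h_n\approx e^{-\kappa}+y_{2n+1},
\end{equation}
and so $\gj_n\approx0$. Finally, at $h=e^{-\kappa}/(2s)$, the function $\frac12\log[1+\frac1h]$ has value $\kappa$ and derivative $-2s^2$. Thus \eqref{h linear} gives $\rho_n\approx0$.
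\end{proof}

\begin{lem}\label{L:Toda det}
If $u\in\Omega\cap\ell^1$, then
\[
\det\bigl[LL_0^{-1}\bigr]=\prod_n2e^{-\kappa}p_n=\prod_n2e^{-\kappa}q_n,
\]
and both products converge absolutely.
\end{lem}

\begin{proof}
As $y\in\ell^1$, the relations $\gamma_n\approx0$ and \eqref{h linear} show that $g_n-1/s$ and $h_n-e^{-\kappa}/(2s)$ belong to $\ell^1$. By \eqref{bond}, so do $2e^{-\kappa}p_n-1$ and $2e^{-\kappa}q_n-1$. The two products agree because $q_n/p_{n+1}=g_{n+1}/g_n$ telescopes.

Define $(Xf)_n:=f_n-\frac{a_{n-1}}{p_n}f_{n-1}$ and $X_0:=1-e^{-\kappa}S^{-1}$. By \eqref{Riccati}, we have $Q(f)=\sum p_n(Xf)_n^2$. Thus
\[
L=X^*pX,\qtq{while}L_0=\tfrac12e^\kappa X_0^*X_0.
\]
The operator $X-X_0$ is trace class and strictly lower triangular, and $X_0^{-1}$ is lower triangular. By Lemma~\ref{L:tri}, both $T:=XX_0^{-1}$ and $T^*$ have determinant one. It remains to observe that
\[
(X_0^*)^{-1}\bigl[LL_0^{-1}\bigr]X_0^*=T^*\,(2e^{-\kappa}p)\,T.\qedhere
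\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Toda}]
Since $\log x\leq x-1$, we have $(2a-1)^2\leq4a^2-1-2\log(2a)$. Consequently,
\[
\|L-L_0\|_{\I_2}^2=\sum_n\bigl[b_n^2+\tfrac12(2a_n-1)^2\bigr]\leq\tfrac12H.
\]
If $\kappa\geq1$ and $H<\kappa/4$, then $\|L-L_0\|_\op<\kappa^2/2\leq c-1=\inf\sigma(L_0)$. So $B^\kappa_{1/2}\subset\Omega$. The convexity of $\Omega$ is part of Lemma~\ref{L:pivots}, and the summability of all four sequences is part of Lemma~\ref{L:linear}.

By \eqref{bond},
\begin{equation}\label{rho pivots}
\rho_n=u_{2n+1}-s\,y_{2n+1}-\tfrac12\log(2e^{-\kappa}q_n)-\tfrac12\log(2e^{-\kappa}p_{n+1}).
\end{equation}
If $f$ is positive and concave, then $-\log f$ and $1/f$ are convex. As $y$ is linear in $u$, Lemma~\ref{L:pivots} shows that $\rho_n$ and $\gamma_n$ are convex. By Lemma~\ref{L:linear}, they vanish to second order at $u=0$. Hence $\rho_n(u)\geq\theta^{-1}\rho_n(\theta u)\to0$ as $\theta\downarrow0$, which shows that $\rho_n\geq0$. The same reasoning applies to $\gamma_n$.

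Now suppose that $u\in\ell^1$, so that $L-L_0$ is trace class. Summing the geometric series in \eqref{y} gives
\[
s\sum_ny_{2n+1}=-\tfrac1{2s}(cM+P)\qtq{and}s\sum_ny_{2n}=-\tfrac1{2s}(M+cP).
\]
The first of these, together with \eqref{rho pivots}, Lemma~\ref{L:Toda det}, and $\sum u_{2n+1}=-M/2$, yields \eqref{Toda det}. The second, together with the definition of $\gamma_n$, yields \eqref{Toda tr}.

It remains to verify \eqref{Toda currents}. The Lax equation gives $\frac d{dt}G=[\mathcal P,G]=\mathcal PG+(\mathcal PG)^*$. From the definition of $\mathcal P$, and using $LG=1$ in the last two lines,
\begin{align*}
(\mathcal PG)(n,n)&=h_n-h_{n-1},\\
(\mathcal PG)(n,n+1)&=2a_ng_{n+1}-(c-b_n)G(n,n+1),\\
(\mathcal PG)(n+1,n)&=(c-b_{n+1})G(n,n+1)-2a_ng_n.
\end{align*}
Since $\frac d{dt}a_n=a_n(b_{n+1}-b_n)$, it follows that
\[
\tfrac d{dt}g_n=2(h_n-h_{n-1})\qtq{and}\tfrac d{dt}h_n=2a_n^2(g_{n+1}-g_n).
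\]
By the last identity in \eqref{bond}, we then have
\[
-\tfrac d{dt}\,\tfrac12\log\bigl[1+\tfrac1{h_n}\bigr]=\frac{a_n^2(g_{n+1}-g_n)}{h_n(1+h_n)}=\frac1{g_n}-\frac1{g_{n+1}}.
\]
Combining these formulas with \eqref{y dot} proves \eqref{Toda currents}.
\end{proof}

\section{Ablowitz--Ladik}\label{S:AL}

The Ablowitz--Ladik system \cite{AL} is
\begin{equation}\label{AL}\tag{AL}
i\partial_t\alpha_n=2\alpha_n-(1-\alpha_n\beta_n)(\alpha_{n+1}+\alpha_{n-1}),
\end{equation}
where $\beta_n:=-\bar\alpha_n$ in the focusing case, while $\beta_n:=\bar\alpha_n$ and $|\alpha_n|<1$ in the defocusing case. We regard it as an ODE on $\ell^2$. It conserves $M:=-\sum\log(1-\alpha_n\beta_n)$, and so preserves the sets
\[
B^z_\delta:=\Bigl\{\alpha:|M|e^{|M|}<\delta^2\tfrac{|z|^2-1}{|z|}\Bigr\}.
\]
Note that $\|\alpha\|_{\ell^2}^2\leq e^{|M|}-1\leq|M|e^{|M|}$ in both cases.

Multiplying out shows that \eqref{AL} is equivalent to $\partial_tU_n=V_{n+1}U_n-U_nV_n$, where
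\[
U_n:=\begin{bmatrix}z&\alpha_n\\\beta_n&z^{-1}\end{bmatrix},\qquad
V_n:=i\begin{bmatrix}z^2-1-\alpha_n\beta_{n-1}&z\alpha_n-z^{-1}\alpha_{n-1}\\z\beta_{n-1}-z^{-1}\beta_n&1+\alpha_{n-1}\beta_n-z^{-2}\end{bmatrix}.
\]
Let $\mb U$, $\mb V$, and $\mb S$ be the operators on $\ell^2(\Z)\otimes\C^2$ given by $U_n$, $V_n$, and $S$. As in \cite{HGKV}, we take $\mb L:=\mb U-\mb S$ and write $\mb L_0$ for its value at $\alpha\equiv0$. Then
\begin{equation}\label{AL Lax}
\partial_t\mb L=\mb S\mb V\mb S^{-1}\mb L-\mb L\mb V.
\end{equation}

For $|z|>1$, we have $\mb L_0^{-1}=\diag(R_+,-R_-)$, where
\[
R_+:=(z-S)^{-1}=\sum_{k\geq0}z^{-k-1}S^k\qtq{and}R_-:=(S-z^{-1})^{-1}=\sum_{k\geq0}z^{-k}S^{-k-1}.
\]
Observe that $R_+$ is upper triangular and $R_-$ is strictly lower triangular. Moreover,
\[
\mb L\mb L_0^{-1}=\begin{bmatrix}1&-\Lambda\\\Gamma&1\end{bmatrix}\qtq{with}\Lambda:=\alpha R_-\qtq{and}\Gamma:=\beta R_+.
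\]
For $\alpha\in\ell^2$, the off-diagonal blocks need only be Hilbert--Schmidt. Accordingly, $\log\det[\mb L\mb L_0^{-1}]$ is defined, as in \cite{HGKV}, by the series \eqref{series} with $T=\Lambda\Gamma$. The trace of a block operator means the sum of the traces of its diagonal blocks.

Let $G(n,m)$ be the $2\times2$ matrix kernel of $\mb L^{-1}$, and set
\begin{gather*}
g_n:=G_{11}(n,n),\qquad\phi_n:=G_{21}(n,n)/g_n,\qquad\psi_n:=G_{12}(n,n)/g_n,\\
p_n:=z+\alpha_n\phi_n,\qquad q_n:=z+\beta_n\psi_n.
\end{gather*}
The last two sequences will play the role of the pivots. With the principal branch of the logarithm, the densities and currents of \cite{HGKV} are
\begin{align*}
\rho_n&:=\tfrac12\log(p_n/z)+\tfrac12\log(q_{n+1}/z),\\
\gamma_n&:=G_{11}(n+1,n)-G_{22}(n+1,n)-1,\\
j_n&:=\tfrac i2\bigl[(z\alpha_n-z^{-1}\alpha_{n-1})\phi_n+(z\beta_n-z^{-1}\beta_{n+1})\psi_n-\alpha_n\beta_{n-1}-\alpha_{n+1}\beta_n\bigr],\\
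\gj_n&:=2izG_{11}(n+1,n-1)+2iz^{-1}\bigl[G_{22}(n+1,n-1)+z^{-1}\bigr].
\end{align*}

\begin{thrm}\label{T:AL}
Suppose that $|z|\geq2$ and $\|\alpha\|_{\ell^2}^2<|z|/64$, as is the case throughout $B^z_{1/8}$. Then $\rho_n$, $\gamma_n$, $j_n$, and $\gj_n$ are well defined and belong to $\ell^1$. Under \eqref{AL},
\begin{equation}\label{AL currents}
\partial_t\rho_n=j_{n+1}-j_n\qtq{and}\partial_t\gamma_n=\gj_{n+1}-\gj_n.
\end{equation}

Moreover, with $\sigma_3:=\diag(1,-1)$,
\begin{equation}\label{AL sums}
\sum_n\rho_n=\log\det\bigl[\mb L\mb L_0^{-1}\bigr]\qtq{and}\sum_n\gamma_n=\tr\bigl\{(\mb L^{-1}-\mb L_0^{-1})\mb S\sigma_3\bigr\}.
\end{equation}
\end{thrm}

In particular, \cite[Theorem~5.1]{HGKV} holds with $\delta=\frac18$. The hypotheses of the theorem are in force in the next three lemmas.

\begin{lem}\label{L:AL G}
We have $\|\Lambda\Gamma\|_{\I_1}\leq\frac1{16}$, the operator $\mb L$ is invertible, and $G_{11}-R_+$ and $G_{22}+R_-$ are trace class. Moreover, $|zg_n-1|\leq\frac2{15}$, and $\phi$ and $\psi$ depend continuously on $\alpha$ in $\ell^2$, with norms at most $5\|\alpha\|_{\ell^2}$.
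\end{lem}

\begin{proof}
From $\|R_+\|_\op\leq2/|z|$ and $\|R_-\|_\op\leq2$, we get $\|\Lambda\|_{\I_2}\leq2\|\alpha\|_{\ell^2}$ and $\|\Gamma\|_{\I_2}\leq2\|\alpha\|_{\ell^2}/|z|$. So $\Lambda\Gamma$ and $\Gamma\Lambda$ have trace norm at most $\frac1{16}$, and their resolvents $(1+\Lambda\Gamma)^{-1}$ and $(1+\Gamma\Lambda)^{-1}$ differ from the identity by at most $\frac1{15}$ in trace norm. Block inversion gives
\[
\mb L^{-1}=\begin{bmatrix}R_+(1+\Lambda\Gamma)^{-1}&R_+\Lambda(1+\Gamma\Lambda)^{-1}\\R_-\Gamma(1+\Lambda\Gamma)^{-1}&-R_-(1+\Gamma\Lambda)^{-1}\end{bmatrix}.
\]
This proves the claims about the diagonal blocks and, since $R_+(n,n)=1/z$, the bound on $g_n$. The off-diagonal blocks have Hilbert--Schmidt norm at most $\frac{64}{15}\|\alpha\|_{\ell^2}/|z|$ and depend continuously on $\alpha$ in that norm. As $1/|g_n|\leq\frac{15}{13}|z|$, the claims about $\phi$ and $\psi$ follow.
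\end{proof}

By Cauchy--Schwarz, we deduce that
\begin{equation}\label{AL small}
\sum_n|p_n/z-1|\leq\tfrac5{64}\qtq{and}\sum_n|q_n/z-1|\leq\tfrac5{64}.
\end{equation}
The equations $\mb L\mb L^{-1}=1=\mb L^{-1}\mb L$ read
\begin{equation}\label{AL inverse}
U_nG(n,m)-G(n+1,m)=\delta_{nm}=G(n,m)U_m-G(n,m-1).
\end{equation}

\begin{lem}\label{L:rank one}
We have $d_n:=g_np_n=g_{n+1}q_{n+1}\neq0$ and
\begin{gather}
G(n,n)=g_n\begin{bmatrix}1\\\phi_n\end{bmatrix}\begin{bmatrix}1&\psi_n\end{bmatrix},\qquad1+G(n+1,n)=d_n\begin{bmatrix}1\\\phi_{n+1}\end{bmatrix}\begin{bmatrix}1&\psi_n\end{bmatrix},\label{rank one}\\
p_n\phi_{n+1}=\beta_n+z^{-1}\phi_n.\label{AL Riccati}
\end{gather}
\end{lem}

\begin{proof}
For $k<n$, \eqref{AL inverse} gives $G(n,n)=U_{n-1}\cdots U_kG(k,n)$. The products of the numbers $\det U_m=1-\alpha_m\beta_m$ remain bounded as $k\to-\infty$, whereas $G(k,n)\to0$. Thus $\det G(n,n)=0$, which is the first identity in \eqref{rank one}. Substituting this into
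\[
U_nG(n,n)=1+G(n+1,n)=G(n+1,n+1)U_{n+1},
\]
we obtain
\[
g_n\begin{bmatrix}p_n\\\beta_n+z^{-1}\phi_n\end{bmatrix}\begin{bmatrix}1&\psi_n\end{bmatrix}
=g_{n+1}\begin{bmatrix}1\\\phi_{n+1}\end{bmatrix}\begin{bmatrix}q_{n+1}&\alpha_{n+1}+z^{-1}\psi_{n+1}\end{bmatrix}.
\]
Comparing first columns gives $g_np_n=g_{n+1}q_{n+1}$ and \eqref{AL Riccati}, and hence the second identity in \eqref{rank one}. Lastly, $d_n\neq0$ by Lemma~\ref{L:AL G} and \eqref{AL small}.
\end{proof}

\begin{lem}\label{L:AL det}
We have $\det(1+\Lambda\Gamma)=\prod_n(p_n/z)=\prod_n(q_n/z)$.
\end{lem}

\begin{proof}
Let $\phi^+_n:=\phi_{n+1}$, so that $\phi^+S=S\phi$. Then \eqref{AL Riccati} may be written as the operator identity
\[
\beta=\phi^+(z-S)+(S-z^{-1})\phi+\phi^+\alpha\phi.
\]
Multiplying by $\Lambda$ on the left and by $R_+$ on the right, and adding the identity, yields
\[
1+\Lambda\Gamma=(1+\Lambda\phi^+)(1+\alpha\phi R_+).
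\]
Both $\Lambda\phi^+$ and $\alpha\phi R_+$ are trace class. The former is strictly lower triangular; the latter is upper triangular, with diagonal $\alpha_n\phi_n/z$. So Lemma~\ref{L:tri} gives the first equality. The second holds because $q_{n+1}/p_n=g_n/g_{n+1}$ telescopes and $g_n\to1/z$ as $|n|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AL}]
By \eqref{AL small}, $\rho_n$ is well defined and summable. The current $j_n$ is summable because each of its terms is a product of two $\ell^2$ sequences. The remaining two sequences are read off from diagonals of the trace class operators $E:=G_{11}-R_+$ and $F:=G_{22}+R_-$:
\[
\gamma_n=(E-F)(n+1,n)\qtq{and}\gj_n=2i(zE+z^{-1}F)(n+1,n-1).
\]
So they are summable too. Moreover, $\sum\gamma_n=\tr\{ES-FS\}$, which is the second identity in \eqref{AL sums}.

By Lemma~\ref{L:AL det}, the two sides of the first identity in \eqref{AL sums} differ by an element of $\pi i\Z$. Replace $\alpha$ by $\theta\alpha$, with $0\leq\theta\leq1$. By Lemma~\ref{L:AL G}, both sides are continuous in $\theta$. As they vanish at $\theta=0$, they are equal.

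We turn to \eqref{AL currents}. From \eqref{AL Lax}, we get $\partial_tG(n,m)=V_nG(n,m)-G(n,m)V_{m+1}$. In particular, $\partial_tG(n+1,n)=[V_{n+1},1+G(n+1,n)]$. Let
\[
A_n:=(V_n)_{11}+(V_n)_{12}\,\phi_n\qtq{and}B_n:=(V_{n+1})_{11}+(V_{n+1})_{21}\,\psi_n.
\]
Taking top left entries and using \eqref{rank one}, we find that
\[
\partial_tg_n=(A_n-B_n)g_n\qtq{and}\partial_td_n=(A_{n+1}-B_n)d_n.
\]
Since $p_n=d_n/g_n$ and $q_{n+1}=d_n/g_{n+1}$, it follows that
\[
2\partial_t\rho_n=(A_{n+1}-A_n)+(B_{n+1}-B_n).
\]
This is the first identity in \eqref{AL currents}, because $j_n=\frac12(A_n+B_n)-i(z^2-1)$.

For the second, write $K:=G(n+1,n)$. The equation $\partial_tK=[V_{n+1},K]$ gives
\[
\partial_t\gamma_n=2i(z\alpha_{n+1}-z^{-1}\alpha_n)K_{21}-2i(z\beta_n-z^{-1}\beta_{n+1})K_{12}.
\]
On the other hand, \eqref{AL inverse} gives $G(n+2,n)-G(n+1,n-1)=U_{n+1}K-KU_n$, whose diagonal entries are $\alpha_{n+1}K_{21}-\beta_nK_{12}$ and $\beta_{n+1}K_{12}-\alpha_nK_{21}$. Multiplying these by $2iz$ and $2iz^{-1}$, respectively, and adding shows that $\gj_{n+1}-\gj_n=\partial_t\gamma_n$.
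\end{proof}

\end{document}
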